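\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\bar k}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\qp}{q_{\gp}}
\newcommand{\Fp}{\mathbb{F}_{\gp}}
\newcommand{\fr}{\mathrm{Frob}_{\gp}}
\newcommand{\Av}[1]{\mathfrak{A}^{#1}_{\gp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\trace}{Trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
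\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator*{\res}{res}

\title{\bf A Local-global Summation Formula in Every Codimension for Abelian Varieties with Many Moduli\footnote{{\it Keywords}: Abelian fibrations, Mordell-Weil rank, Frobenius traces, normal functions. {\it MSC}: 11G40, 14K15, 14C25, 14D07.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an Abelian variety of dimension $g$ over the function field of a variety defined over a number field. Wazir deduced from Tate's Conjecture a formula for the sum of the Mordell-Weil and N\'eron-Severi ranks of $A$ in terms of fibral Frobenius traces. When $A$ has full symplectic monodromy and enough moduli, we separate the two terms of this formula, extend it to cycles of every codimension, and prove it unconditionally. In codimension two we need more than $3g-3$ moduli, and Jacobians show that this bound is best possible. More than $(2g+7)^2/24$ moduli suffice in all codimensions. For divisors we also treat other monodromy groups, for which the number of moduli needed can be of the order of $\log g$. The proofs rest on an upper bound for the number of moduli of a family whose local systems have nonzero first cohomology.
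\end{abstract}

\section{Introduction}

The fibers of a family of Abelian varieties can be examined one prime at a time, whereas its sections and algebraic cycles are global objects. A summation formula recovers the global information from the local. The general formulas of this kind in the literature concern divisors and depend on Tate's Conjecture. We prove one for cycles of every codimension, with no unproved hypothesis, for families that vary enough.

Let $k\subset\C$ be a number field, $\cS/k$ a smooth, projective, geometrically connected variety of dimension $m$, and $A$ an Abelian variety of dimension $g$ over $K=k(\cS)$. Extend $A$ to an Abelian scheme $\pi:\cA\to U$ over a dense open subset of $\cS$. For almost all primes $\gp$ of $k$, with residue field $\Fp$ of cardinality $\qp$, put
$$
\Av{n}:=\frac1{\qp^m}\sum_{x\in U(\Fp)}\trace\bigl(\fr\mid H^n(\cA_x\otimes\overline{\mathbb F}_{\gp},\Q_l)\bigr).
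$$
Shrinking $U$ changes $\Av n$ by $O(\qp^{n/2-1})$, which affects none of the formulas below.

Tate's Conjecture \cite{Ta}, in its analytic form, predicts that the $L$-function of $H^2$ of a smooth projective variety has a pole at $s=2$ whose order is the Picard number over $k$. Suppose that the $\bk(\cS)/\bk$-trace of $A$ is trivial. Wazir \cite[Theorem 1.1]{W2} showed that this conjecture, for $\cS$ and for a smooth projective model of $A$ flat over $\cS$, implies
\begin{equation}\label{wazir}
\res_{s=1}\sum_{\gp}-\Av1\frac{\log\qp}{\qp^s}+\res_{s=2}\sum_{\gp}\Av2\frac{\log\qp}{\qp^s}=\rank A(K)+\rank\NS(A/K).
\end{equation}

Both groups on the right have analogues for cycles of codimension $j$ on $A$ defined over $K$. Let $\NS^j(A/K)$ be the group of such cycles modulo homological equivalence. A homologically trivial cycle defines a normal function, namely its Abel-Jacobi image in the intermediate Jacobians of the general complex fibers. Let $\AJ^j(A/K)$ be the group of these normal functions. Thus $\AJ^1(A/K)$ is the Mordell-Weil group of the dual $\hat A$.

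Let $v=v(A)$ be the number of moduli of $A$, that is, the dimension of the image of $U$ in a moduli space of polarized Abelian varieties. Let $V$ be the rational $H^1$ of a complex fiber, and let $G\subset\Sp(V_\C)$ be the identity component of the Zariski closure of the monodromy group. Finally, set
$$
\mu_1=g,\qquad \mu_i=\tfrac12(i+1)(2g+4-3i)\quad(i\ge2),
$$
so that $\mu_2=3g-3$ and $\mu_3=4g-10$. Our main result is the following.

\begin{thm}\label{MThm}
Suppose that $G=\Sp_{2g}$. Let $1\le j\le g$, and assume that $v>\mu_i$ for $1\le i\le\min(j,g+1-j)$. Then, unconditionally,
\begin{align}
\res_{s=j}\ \sum_{\gp}-\Av{2j-1}\frac{\log\qp}{\qp^s}&=\rank\AJ^j(A/K)=\rank A(K),\label{odd}\\
\res_{s=j+1}\ \sum_{\gp}\Av{2j}\frac{\log\qp}{\qp^s}&=\rank\NS^j(A/K).\label{even}
\end{align}
In particular these formulas hold for $j=2$ if $v>3g-3$, and for every $j$ if $v>(2g+7)^2/24$.
\end{thm}

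For every $g\ge3$ there is a family with $G=\Sp_{2g}$ and $v=3g-3$ whose residue (\ref{odd}) for $j=2$ differs from $\rank A(K)$; see Remark~\ref{sharp}.

For divisors we can allow any monodromy group, and the number of moduli needed is then governed by the following invariant.

\begin{defn}
Put $\fn=\Lie(G)\cap\Hom(V^{1,0},V^{0,1})$. A {\bf constituent} of $\wedge^bV_\C$ is an irreducible $G$-submodule $W$ which is the sum of its Hodge components. A constituent of $V_\C$ is {\bf flat} if $W^{1,0}=0$ or $W^{0,1}=0$. For non-isotrivial $A$, set
$$
r(A):=\max_W\ \min_{0\ne\phi\in(W^{0,1})^\vee}\ \dim(\fn\cdot\phi),
$$
where $W$ runs over the constituents of $V_\C$ that are not flat.
\end{defn}

\begin{thm}\label{DThm}
Assume that the $\bk(\cS)/\bk$-trace of $A$ is trivial, and that $v(B)>r(B)$ for every non-isotrivial simple factor $B$ of $A_{\bar K}$.
\begin{itemize}
\item[(a)] If $V_\C$ has no flat constituent, then (\ref{odd}) and (\ref{even}) hold unconditionally for $j=1$. Hence so does (\ref{wazir}).
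\item[(b)] In general these formulas, with the residues read as limits from the right, follow from the Sato-Tate conjecture for a single Abelian variety over $k$.
\end{itemize}
\end{thm}

\begin{remark}
Since $\fn\cdot\phi\subset(W^{1,0})^\vee$, we have $r(B)\le\dim B$, and $r(B)\le(\dim B)/d$ if a totally real field of degree $d$ acts on $B$. The invariant can be far smaller. For a Kuga-Satake family with monodromy of type $\mathrm{Spin}(2,n)$, the space $\fn\cong\C^n$ acts by Clifford multiplication, and a pure spinor gives $r\le\lceil n/2\rceil$. For polarized K3 surfaces with full orthogonal monodromy we have $n=19$. Eleven moduli then suffice, although the simple factors have dimension at least $512$.
\end{remark}

\begin{remark}
Formula (\ref{odd}) for elliptic curves over $\Q(T)$ is the analytic form of Nagao's conjecture \cite{Na}. Rosen and Silverman \cite{RS} derived it from Tate's Conjecture, and so proved it for rational elliptic surfaces. The conditional result was extended to elliptic threefolds in \cite{W1} and to curves of higher genus in \cite{HP,Wo}. Hindry, Pacheco and Wazir \cite{HPW} extended (\ref{wazir}) to arbitrary fibrations. They showed that any two of the following imply the third: the formula, Tate's Conjecture for the total space, and Tate's Conjecture for the base. The separate formulas for $j=1$ are conjectured in \cite{W2,HPW}. Kim \cite{Ki} used Sato-Tate distributions to treat families of quadratic twists. For $j>1$, the first equality in (\ref{odd}) is an analogue over $K$ of the conjecture of Beilinson and Bloch \cite{Bl}.
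\end{remark}

\begin{remark}
The geometric input for $j>1$ is a vanishing theorem, Corollary~\ref{vanish}. For the generic Abelian variety of dimension $g\ge4$, the corresponding statement about normal functions is due to Nori (see \cite{Fa,KK}). Keast and Kerr \cite{KK} treated families dominating other locally symmetric varieties. Our families need not dominate any such variety.
\end{remark}

\begin{remark}
We do not prove (\ref{wazir}) for all $A$. In particular, Nagao's original conjecture lies outside our range. We also do not know whether the bounds $\mu_i$ with $i\ge3$ are optimal in general.
\end{remark}

Throughout, $G_k=\mathrm{Gal}(\bk/k)$ and $\fr$ is the geometric Frobenius. We fix an embedding $\Q_l\subset\C$ and omit finitely many primes from all sums. Cohomology and fundamental groups are geometric. A local system and its fiber are denoted by the same letter, and a subscript $l$ means tensor product with $\Q_l$.

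\section{Galois Action on the Cohomology of the Base}

In this section we express the averages $\Av n$ as traces on fixed representations of $G_k$. Multiplication by $2$ acts on $R^b\pi_*\Q=\wedge^bV$ as $2^b$. The Leray spectral sequence therefore degenerates, and
$$
H^n(\cA,\Q)=\bigoplus_b H^{n-b}(U,\wedge^bV)
$$
is the eigenspace decomposition of $[2]^*$. It respects mixed Hodge structures and, after tensoring with $\Q_l$, the action of $G_k$. Define
$$
M^j:=\text{the weight zero part of }H^1(U,\wedge^{2j-1}V)(j),\qquad N^j:=H^0(U,\wedge^{2j}V)(j).
$$
Thus $M^j$ consists of the classes that extend to a smooth compactification of $\cA$, and it does not change when $U$ shrinks. The $G_k$-modules $M^j_l$ and $N^j_l$ are pure of weight zero, while $H^1(U,\wedge^{2j-1}V_l)(j)/M^j_l$ has weights at least $1$ \cite{D2,D3}.

\begin{thm}\label{trace}
If $H^0(U,\wedge^{2j-1}V)=0$, then
$$
-\frac{\Av{2j-1}}{\qp^{j-1}}=\trace(\fr\mid M_l^j)+O(\qp^{-1/2}),\qquad
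\frac{\Av{2j}}{\qp^{j}}=\trace(\fr\mid N_l^j)+O(\qp^{-1/2}).
$$
\end{thm}

\begin{proof}
For almost all $\gp$, the trace formula and base change give
$$
\qp^m\,\Av n=\sum_a(-1)^a\trace\bigl(\fr\mid H^a_c(U,\wedge^nV_l)\bigr).
$$
The term of index $a$ is $O(\qp^{(a+n)/2})$ by \cite{D3}. A polarization identifies the dual of $\wedge^nV_l$ with $(\wedge^nV_l)(n)$.

Let $n=2j-1$. By Poincar\'e duality the term $a=2m$ vanishes, and $H_c^{2m-1}(U,\wedge^nV_l)(m+j-1)$ is dual to $H^1(U,\wedge^nV_l)(j)$. Divide by $\qp^{m+j-1}$. The terms $a\le 2m-2$ and the parts of nonzero weight then contribute $O(\qp^{-1/2})$. For $n=2j$ only $a=2m$ matters, and $H_c^{2m}(U,\wedge^nV_l)(m+j)$ is dual to $N^j_l$.

This proves the formulas for the duals of $M^j_l$ and $N^j_l$. The eigenvalues have absolute value one and the left sides are real, so complex conjugation removes the duals.
\end{proof}

For $j=1$ the hypothesis says that the trace of $A$ is trivial \cite[4.1.3]{D2}. In that degree, Hodge classes are algebraic.

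\begin{lemma}\label{lef}
The Chern class $c$ maps $\hat A(\bk K)\otimes\Q$ onto the space of Hodge classes in $M^1$. If the trace of $A$ is trivial, then $c\otimes\Q_l$ is injective. The space of Hodge classes in $N^1$ is $\NS(A/\bk K)\otimes\Q$. The same statements hold with $\C$ in place of $\bk$.
\end{lemma}

\begin{proof}
Polarizable Hodge structures are semisimple, so a Hodge class in $H^2(\cA,\Q)(1)$ lifts to a Hodge class on a smooth compactification. By Lefschetz's theorem it is a combination of divisor classes, which may be taken over $\bk$. The eigenspaces of $[2]^*$ on $\Pic(\cA)\otimes\Q$ for the eigenvalues $1,2,4$ are $\Pic(U)\otimes\Q$, $\hat A(\bk K)\otimes\Q$ and $\NS(A/\bk K)\otimes\Q$. This gives both statements on Hodge classes.

If the trace is trivial, $\hat A(\bk K)$ is finitely generated by the Lang-N\'eron theorem. The quotient of $\Pic(\cA)$ by $\Pic(U)\oplus\hat A(\bk K)$ is torsion-free. The Kummer sequence therefore embeds $\hat A(\bk K)/l^n$ in $H^2(\cA,\mathbb Z/l^n(1))$ for every $n$, and injectivity follows.
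\end{proof}

\section{Geometry}

We now work over $\C$ and determine $M^j$. A nonzero class lying deep enough in the Hodge filtration gives a foliation. We show that its leaves are algebraic and that $A$ is isotrivial along them, which bounds $v$. The last subsection deals with flat constituents, and is needed only for Theorem~\ref{DThm}(b).

\subsection{An Algebraic Foliation}

The next proposition is of Ax-Schanuel type; compare \cite{BCFN}, and the use of functional transcendence for Abelian schemes in \cite{ACZ}. We prove it directly from Cartan's principle that a submanifold with constant differential invariants is homogeneous. The idea of combining this principle with Rosenlicht's theorem comes from Gromov \cite{Gr}.

\begin{prop}\label{fol}
Let $Z$ be a smooth connected complex variety, and let $(\cW,\nabla)$ be an algebraic vector bundle on $Z$ with an integrable connection whose monodromy representation $W$ is irreducible. Let $\omega$ be a closed algebraic $\cW$-valued $1$-form with nonzero class in $H^1(Z,W)$. Let $\psi\neq0$ be an algebraic section of $\cW^\vee$ such that $\psi(\omega)=0$.

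Then, after shrinking $Z$, there is a smooth morphism $\varpi:Z\to Y$ with connected fibers such that $\ker d\varpi=\ker\nabla\psi$ in $T_Z$. The monodromy of $W$ on these fibers is trivial.
\end{prop}

\begin{proof}
The fundamental group of a dense open subset surjects onto that of $Z$, so shrinking preserves the hypotheses. We may thus assume that $\psi$ has no zero and that $\nabla\psi:T_Z\to\cW^\vee$ has constant rank $e$. The rational functions killed by $\ker\nabla\psi$ form a subfield which is algebraically closed in $\C(Z)$. After shrinking again, it is the function field of the base of a smooth morphism $\varpi:Z\to Y$ which is a topological fiber bundle with connected fibers. By construction $\ker\nabla\psi\subset\ker d\varpi$.

\medskip\noindent{\it Step 1: the affine monodromy.}
On the universal cover $\tilde Z$ we regard $\psi$ as a map to $W^\vee$, and write $\omega=df$ with $f:\tilde Z\to W$. The map $f$ is equivariant for an affine action of $\pi_1(Z)$ on $W$. Let $\Gamma\subset\Aff(W)$ be the Zariski closure of the image of $\pi_1(Z)$.

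The translations in $\Gamma$ form a subspace stable under monodromy, so $\Gamma\cap W$ is $0$ or $W$. In the first case $\Gamma$ has a faithful irreducible representation. It is then reductive and has a fixed point in $W$, so the class of $\omega$ vanishes. Hence $\Gamma\supset W$.

\medskip\noindent{\it Step 2: a map without symmetries.}
Let $E$ be the vector space of affine functions on $W$. Define an equivariant map $\Psi:\tilde Z\to E$ by
$$
\Psi(z):\ w\longmapsto\psi(z)\bigl(w-f(z)\bigr).
$$
Since $\psi(df)=0$, its derivative along a tangent vector $\tau$ is the function $w\mapsto d\psi(\tau)(w-f(z))$. Thus $\ker d\Psi=\ker\nabla\psi$, and the image of $d\Psi_z$ contains no nonzero constant function. Put
$$
\fh:=\{\xi\in\Lie\Aff(W)\ :\ \xi\cdot\Psi(z)\in\operatorname{im}d\Psi_z\ \text{ for all }z\in\tilde Z\}.
$$
This subspace is stable under conjugation by $\pi_1(Z)$, hence by $\Gamma$. A translation $w$ sends $\Psi(z)$ to the constant $-\psi(z)(w)$, so $\fh$ does not contain all of $W$. By irreducibility $\fh\cap W=0$. Step 1 now gives $[\fh,W]\subset\fh\cap W=0$. Every element of $\fh$ therefore has zero linear part, and so $\fh=0$.

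\medskip\noindent{\it Step 3: differential invariants.}
Near a point $z$, the image of $\Psi$ is a germ $\Sigma$ of an $e$-dimensional submanifold of $E$. Let $J_n$ be the variety of $n$-jets of pointed $e$-dimensional submanifolds of $E$. Let $\mathcal P\to Z$ be the principal $\Aff(W)$-bundle of affine isomorphisms $\alpha:\cW_z\to W$.

The linear part of $\alpha$ determines a horizontal trivialization of $\cW$ near $z$, and the initial value $\alpha(0)$ determines a primitive of $\omega$. So $\alpha$ determines a germ $\Psi_\alpha$, which is a translate of $\Psi$ under $\Aff(W)$. In \'etale coordinates, the Taylor coefficients of $\Psi_\alpha$ are computed from $\alpha$ and the iterated covariant derivatives of $\omega$ and $\psi$. They are therefore regular functions on $\mathcal P$. Taking the $n$-jet of the image gives an equivariant morphism $\mathcal P\to J_n$.

By Rosenlicht's theorem \cite{Ro} and generic smoothness, the closure of the image has a dense invariant open subset on which the orbits are the fibers of a smooth morphism. The composite descends from $\mathcal P$ to a morphism $I_n$ on a dense open subset $Z_n\subset Z$. The value $I_n(z)$ depends only on the pointed germ $(\Sigma,\Psi(z))$, so $dI_n$ kills $\ker d\Psi$. By the definition of $Y$, it then kills $\ker d\varpi$.

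Choose $z\in\bigcap_nZ_n$, which is possible because $\C$ is uncountable, and lift it to $\tilde Z$. Let $\tau\in\ker d\varpi_z$. For each $n$, the derivative along $\tau$ of the $n$-jet of $\Sigma$ is tangent to an orbit. It is thus induced by some $\xi\in\Lie\Aff(W)$.

To interpret this, write $\Sigma$ as a graph $y=\sigma(x)$, and write $(\xi_x,\xi_y)$ for the vector field $\xi$ along $\Sigma$. Put $\chi=\xi_y-\sigma'\xi_x$. The flow of $\xi$ moves $x$ with velocity $\xi_x$, and moves the jet coordinate $\partial^\gamma\sigma$ with velocity
$$
\partial^\gamma\chi+(\partial^\gamma\sigma)'\,\xi_x .
$$
Moving the base point along $\Sigma$ gives the second term alone. So the conditions on $\xi$ are
$$
\xi\cdot\Psi(z)=d\Psi(\tau),\qquad \partial^\gamma\chi=0\ \text{ at }\Psi(z)\ \text{ for }|\gamma|\le n.
$$
These define a decreasing sequence of nonempty affine subspaces of a finite-dimensional space, so one $\xi$ satisfies all of them. For this $\xi$ the function $\chi$ is zero, that is, $\xi$ is tangent to $\Sigma$. By analytic continuation $\xi\in\fh=0$, whence $d\Psi(\tau)=0$. The subbundles $\ker\nabla\psi\subset\ker d\varpi$ thus agree at $z$, and therefore everywhere.

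\medskip\noindent{\it Step 4: monodromy on a fiber.}
The fundamental group of a fiber of $\varpi$ has normal image in $\pi_1(Z)$. Its Zariski closure $\Gamma'$ in $\Gamma$ is therefore normal. The map $\Psi$ is constant on each component of the preimage of the fiber in $\tilde Z$, so $\Gamma'$ fixes a nonconstant affine function. Hence $\Gamma'\cap W\ne W$, and irreducibility gives $\Gamma'\cap W=0$. Then $\Gamma'$ commutes with all translations, so its linear part is trivial.
\end{proof}

\subsection{A Bound on the Number of Moduli}

Let $\cH^b$ be the $b$-th relative de Rham cohomology of $\cA/U$, with its Gauss-Manin connection and Hodge filtration.

\begin{lemma}\label{form}
If $U$ is affine, every class in $F^pH^1(U,\wedge^bV_\C)$ is represented by a closed algebraic $1$-form with values in $F^{p-1}\cH^b$.
\end{lemma}

\begin{proof}
The class comes from the logarithmic forms of degree at least $p$ on a compactification of $\cA$, hence from $\mathbb H^{b+1}(\cA,\Omega_{\cA}^{\ge p})$. Filter $\Omega_{\cA}^{\ge p}$ by the degree in forms pulled back from $U$. The resulting spectral sequence has
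$$
E_1^{a,b}=\Gamma(U,\Omega^a_U\otimes F^{p-a}\cH^b),\qquad d_1=\nabla,
$$
and maps to the Leray spectral sequence \cite{KO}. Since $[2]^*$ acts on row $b$ as $2^b$, it degenerates at $E_2$. The $2^b$-eigenspace of $\mathbb H^{b+1}$ is $E_2^{1,b}$, which proves the lemma.
\end{proof}

Pull-back to an open subset or to a finite \'etale cover is injective on $H^1$ and respects mixed Hodge structures. For the rest of Section 3 we pass to a cover on which the Zariski closure of the monodromy group equals $G$, and on which $A$ is isogenous to a product of geometrically simple factors. We use three standard facts.

\begin{enumerate}
\item The group $G$ is semisimple. Its Lie algebra is a Hodge substructure $\fg=\fn\oplus\fg^{0,0}\oplus\fg^{1,-1}$ of $\End(V_\C)$. Under parallel transport, the Hodge decompositions of the fibers lie in a single $G$-orbit. See \cite[4.2]{D2}, \cite{An} and \cite[Chapter III]{GGK}.

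\item The space $\wedge^bV_\C$ is an orthogonal direct sum of constituents. The orthogonal projector onto a constituent $W$ is horizontal and everywhere of type $(0,0)$ \cite[1.13]{D4}. We write $F^pH^1(U,W)$ for the projection of $F^pH^1(U,\wedge^bV_\C)$. Horizontal tensors are algebraic, since the connection has regular singularities \cite{D1}.

\item The center of $\End_{\pi_1}(V)$ has type $(0,0)$ \cite[4.2.8]{D2}. So if $A$ is simple, the rational local system $V$ is isotypic. The constituents of $V_\C$ are then Galois conjugate as representations, and the monodromy group acts faithfully on each of them.
\end{enumerate}

\begin{thm}\label{bound}
Let $W$ be a constituent of $\wedge^bV_\C$ on which the monodromy group of $A$ acts with finite kernel. Let $\phi$ be a nonzero linear form on $W^{p,b-p}$, extended by zero on the other Hodge components. If $F^{p+2}H^1(U,W)\ne0$, then
$$
v\le\dim(\fn\cdot\phi).
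$$
\end{thm}

\begin{proof}
We may take $U$ affine. Let $\cW\subset\cH^b$ be the subbundle defined by $W$. By Lemma~\ref{form}, there is a closed algebraic form $\omega$ with values in $F^{p+1}\cW$ whose class is nonzero.

Let $Z$ be the variety of pairs $(x,\beta)$, where $x\in U$ and $\beta:\cH^1_x\to V_\C$ is an isomorphism respecting the Hodge filtration and all global horizontal tensors. A reductive group is the stabilizer of its invariant tensors. So, by facts 1 and 2, $Z\to U$ is an algebraic principal bundle under the parabolic subgroup $Q\subset G$ with Lie algebra $\mathfrak q=\fg^{0,0}\oplus\fg^{1,-1}$. As $Q$ is connected, $\pi_1(Z)$ surjects onto $\pi_1(U)$. Hence $W$ stays irreducible on $Z$, and the class of $\omega$ stays nonzero.

The formula $\psi(x,\beta)=\phi\circ\wedge^b\beta$ defines an algebraic section of $\cW^\vee$ on $Z$. It kills $F^{p+1}\cW$, so $\psi(\omega)=0$ and Proposition~\ref{fol} applies. Along the fibers of $\varpi$, the monodromy of $W$ is trivial, so that of $V$ is finite. The Abelian scheme is therefore isotrivial on these fibers \cite[4.1.3]{D2}. Thus, at a general point, the differential of the period map kills the image of $\ker\nabla\psi$ in $T_U$.

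It remains to bound the codimension of this image. In a trivialization by parallel transport, $\beta$ is an element of $G$, and $\psi$ takes its values in the orbit $G\cdot\phi$. So $\nabla\psi$ has rank at most $\dim(\fg\cdot\phi)$. On the fibers of $Z\to U$ its rank is exactly $\dim(\mathfrak q\cdot\phi)$. The codimension in question is the difference of these two ranks. Since $\phi$ has a single Hodge type, $\fg\cdot\phi=\fn\cdot\phi\oplus\mathfrak q\cdot\phi$, and the difference is at most $\dim(\fn\cdot\phi)$.
\end{proof}

Let $P^n\subset\wedge^nV$ denote the primitive part.

\begin{cor}\label{vanish}
Suppose that $G=\Sp_{2g}$ and $3\le 2i-1\le g$. If $v>\mu_i$, then $H^1(U,P^{2i-1})=0$.
\end{cor}

\begin{proof}
Put $n=2i-1$ and $a=i+1$, so that $a\le n\le g$. The representation $W=P^n_\C$ is irreducible and has finite kernel. The group $H^1(U,P^n)$ is a rational mixed Hodge substructure of $H^{2i}(\cA,\Q)$, so its weights are at least $2i$. If it is nonzero, Hodge symmetry gives $F^iH^1(U,W)\ne0$.

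Let $e_1,\dots,e_g$ be a basis of $V^{1,0}$, and $e'_1,\dots,e'_g$ the dual basis of $V^{0,1}$. The factors of
$$
\phi=e_1\wedge\dots\wedge e_a\wedge e'_{a+1}\wedge\dots\wedge e'_n
$$
span an isotropic subspace, so $\phi$ is primitive. It has type $(i+1,i-2)$, and the polarization turns it into a nonzero linear form on $W^{i-2,i+1}$.

The elements of $\fn$ are the maps $e_s\mapsto\sum_tX_{st}e'_t$ with $X$ symmetric. Such a map kills $\phi$ exactly when $X_{st}=0$ for all $s\le a$ and $t\notin\{a+1,\dots,n\}$. Therefore
$$
\dim(\fn\cdot\phi)=\tfrac12a(a+1)+a(g-n)=\mu_i .
$$
Theorem~\ref{bound} with $p=i-2$ gives $v\le\mu_i$, a contradiction.
\end{proof}

\begin{cor}\label{degone}
Let $A$ be simple, and either isotrivial or such that $v(A)>r(A)$. Then $F^2H^1(U,W)=0$ for every constituent $W$ of $V_\C$ with $W^{0,1}\ne0$.
\end{cor}

\begin{proof}
If $W^{1,0}=0$, this follows from Lemma~\ref{form}. Otherwise $W$ is not flat and $A$ is not isotrivial. By fact 3 we may apply Theorem~\ref{bound} with $b=1$ and $p=0$.
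\end{proof}

\subsection{An Albanese Isomorphism}

When there are flat constituents, $M^1$ need not be spanned by sections. It is nevertheless generated by one section of another Abelian scheme, which plays the role of an Albanese variety with coefficients in $V$.

For two Abelian schemes $\cA_1,\cA_2$ over $U$, the space $\Hom_{\pi_1}(V_1,V_2)$ carries a Hodge structure of weight zero \cite[4.1.2]{D2}. The map
\begin{equation}\label{funct}
\Hom_{\pi_1}(V_1,V_2)\otimes H^1(U,V_1)\longrightarrow H^1(U,V_2)
\end{equation}
is a morphism of mixed Hodge structures, because it is given by pull-back, cup product and push-forward on $\cA_1\times_U\cA_2$.

\begin{thm}\label{alb}
Assume that $v(B)>r(B)$ for each non-isotrivial simple factor $B$ of $A$. Then there are an Abelian scheme $\cA'/U$, with local system $V'$, and a section $\nu$ of its dual, both defined over $\bk$, such that $u\mapsto u_*c(\nu)$ is an isomorphism
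$$
\Hom_{\pi_1}(V',V)\cong M^1 .
$$
\end{thm}

\begin{proof}
Write $M=M^1$. It is a module over the semisimple algebra $D=\End_{\pi_1}(V)$. Put $V'=\Hom_D(M,V)$. By (\ref{funct}), this is a subvariation of $\Hom(M,V)$, so it is polarizable, has weight one, and contains a lattice stable under monodromy.

Choose one constituent $W$ of $V_\C$ in each isomorphism class of $G$-modules, each inside a simple factor. Let $M_W\subset M_\C$ be the image of the corresponding projector. Restriction gives an isomorphism
$$
V'_\C\cong\bigoplus_W\Hom(M_W,W)
$$
which preserves Hodge types. Apply Corollary~\ref{degone} to $W$ and $\overline W$. If $W$ is not flat, $M_W$ has type $(0,0)$. If $W=W^{1,0}$, its possible types are $(0,0)$ and $(1,-1)$. If $W=W^{0,1}$, they are $(0,0)$ and $(-1,1)$. In each case $\Hom(M_W,W)$ has only the types $(1,0)$ and $(0,1)$. Hence $V'$ comes from a complex Abelian scheme $\cA'$ \cite[4.4.3]{D2}.

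Evaluation at $x\in M$ is a map $\epsilon_x:V'\to V$. These maps give
$$
M\longrightarrow\Hom_{\pi_1}(V',V),\qquad
H^1(U,V')(1)\longrightarrow\Hom_D\bigl(M,H^1(U,V)(1)\bigr).
$$
Both are bijective, since they are so for the module $D$ and $M$ is projective. By (\ref{funct}), the second is an isomorphism of mixed Hodge structures. The inclusion of $M$ in $H^1(U,V)(1)$ therefore corresponds to a Hodge class $y$ with $\epsilon_{x*}y=x$ for all $x$. By Lemma~\ref{lef}, a nonzero multiple of $y$ is of the form $c(\nu)$. This proves the theorem over $\C$.

Finally, spread $(\cA',\nu)$ out over $U\times T$, where $T$ is a smooth connected $\bk$-variety. The assertion depends only on the local system $V'$ and the class $c(\nu)$, which are locally constant over $T(\C)$. It therefore holds at any point of $T(\bk)$.
\end{proof}

\begin{remark}
Flat constituents can produce non-algebraic classes however large $v/g$ is. Take a unitary Shimura variety for a quartic CM field, with signatures $(n,n)$ and $(2n,0)$. The definite part of the standard local system can be given either Hodge type, as in the half twists of \cite{vG}. This yields two Abelian schemes $B_+$ and $B_-$ of dimension $4n$, with $n^2$ moduli and the same local system. If we pull $B_+$ back to the total space of $B_-$, then $M^1$ contains $\Hom_{\pi_1}(V_-,V_+)$, which has a component of type $(1,-1)$.
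\end{remark}

\section{The Main Theorem}

We first recall what is needed about $L$-series. Let $M$ be a representation of $G_k$ with finite image. Its Artin $L$-series is meromorphic and has a pole of order $\dim M^{G_k}$ at $s=1$. Suppose that $t_{\gp}=\trace(\fr\mid M)+O(\qp^{-1/2})$. Then $\sum t_{\gp}\qp^{-s}\log\qp$ differs from $-L'(M,s)/L(M,s)$ by a function holomorphic for $\operatorname{Re}(s)>\frac12$. Hence
\begin{equation}\label{artin}
\res_{s=1}\sum_{\gp}t_{\gp}\frac{\log\qp}{\qp^s}=\dim M^{G_k}.
\end{equation}
We treat divisors first, and then reduce the other codimensions to that case.

\begin{proof}[Proof of Theorem~\ref{DThm}]
Let $U_1\to U$ be the finite \'etale cover used in Section 3.

(a) Every constituent has $W^{0,1}\ne0$. Corollary~\ref{degone}, applied to each simple factor, gives $F^2H^1(U_1,V_\C)=0$. The same then holds on $U$, so $M^1$ has type $(0,0)$.

A nonzero element of type $(2,0)$ in $H^0(U,\wedge^2V_\C)$ would define a $G$-equivariant map $V_\C^\vee\to V_\C$ with nonzero image inside $V^{1,0}$. This image would contain a flat constituent. So $N^1$ also has type $(0,0)$.

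Lemma~\ref{lef} now gives
\begin{equation}\label{mw}
M^1\cong\hat A(\bk K)\otimes\Q,\qquad N^1\cong\NS(A/\bk K)\otimes\Q .
\end{equation}
These isomorphisms are $G_k$-equivariant after tensoring with $\Q_l$, and $G_k$ acts on the right-hand sides through finite groups. The spaces of invariants have dimensions $\rank\hat A(K)=\rank A(K)$ and $\rank\NS(A/K)$. Theorem~\ref{trace} and (\ref{artin}) give the two formulas.

(b) Apply Theorem~\ref{alb} on $U_1$. Choose a finite extension $k_1/k$ over which $U_1$, $\cA'$, $\nu$ and a point $x\in U_1$ are defined. As $G_{k_1}$-modules,
\begin{equation}\label{embed}
M^1_l\subset\Hom_{\pi_1(U_1)}(V'_l,V_l),\qquad N^1_l\subset\End_{\pi_1(U_1)}(V_l).
\end{equation}
Faltings' theorem over finitely generated fields \cite[Chapter VI]{FW} says that the $G_{k_1}$-invariant elements of the first $\Hom$ space are spanned by homomorphisms $\cA\to\cA'$ over $U_1$. The corresponding cohomology classes are those of the pull-backs of $\nu$. Taking traces from $k_1(U_1)$ to $K$ and using Lemma~\ref{lef}, we get $(M^1_l)^{G_k}=\hat A(K)\otimes\Q_l$. The same theorem gives $(N^1_l)^{G_k}=\NS(A/K)\otimes\Q_l$.

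Let $C$ be the Weil restriction of $\cA_x\times\cA'_x$ from $k_1$ to $k$. By (\ref{embed}) and induction from $G_{k_1}$ to $G_k$, both $M^1_l$ and $N^1_l$ embed in $\End H^1(C,\Q_l)$ as $G_k$-modules. The Sato-Tate conjecture for $C$ \cite[Chapter 8]{Se} implies that, on any submodule $M$ of this space, the Frobenius traces have mean value $\dim M^{G_k}$. Theorem~\ref{trace} and partial summation finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MThm}]
Since $G=\Sp_{2g}$, the variety $A_{\bar K}$ is simple and no odd exterior power of $V$ has invariants. The only constituent of $V_\C$ is $V_\C$ itself, which is not flat. Also $r(A)\le g=\mu_1<v$. Hence (\ref{mw}) holds.

Let $L\in N^1$ be the class of a symmetric, relatively ample line bundle on $\cA$ which is defined over $k$ and trivial along the zero section. The Lefschetz decomposition is
$$
\wedge^{2j-1}V=\bigoplus_{i=1}^{\min(j,\,g+1-j)}L^{j-i}P^{2i-1}.
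$$
By Corollary~\ref{vanish}, only the summand $i=1$ contributes to $H^1$. So multiplication by $L^{j-1}$ gives an isomorphism
\begin{equation}\label{iso}
\hat A(\bk K)\otimes\Q\cong M^1\cong M^j,
\end{equation}
compatible with the action of $G_k$. Theorem~\ref{trace} becomes
\begin{equation}\label{point}
-\frac{\Av{2j-1}}{\qp^{j-1}}=\trace\bigl(\fr\mid\hat A(\bk K)\otimes\Q\bigr)+O(\qp^{-1/2}).
\end{equation}
By (\ref{artin}), the residue in (\ref{odd}) is $\rank A(K)$.

Next let $z$ be a homologically trivial cycle of codimension $j$ on $A$, defined over $K$. The cohomology class of its normal function is the component in $M^j$ of the class of its closure in $\cA$. The resulting map $\AJ^j(A/K)\otimes\Q\to M^j$ is injective. Indeed, if the class vanishes, the associated extension of $\Q$ by $(\wedge^{2j-1}V)(j)$ has a unique horizontal splitting. The theorem of the fixed part \cite{SZ} makes this a splitting of mixed Hodge structures, so the normal function is torsion.

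The image of this map consists of Galois-invariant classes. Under (\ref{iso}) it therefore lies in $\hat A(K)\otimes\Q$. The cycles $L^{j-1}\cdot z$ with $z\in\hat A(K)$ show that it is all of that space. This proves (\ref{odd}).

The invariants of $\Sp_{2g}$ in $\wedge^{2j}V$ are spanned by $L^j$. So $N^j_l$ is the trivial representation and $\NS^j(A/K)$ has rank one. Formula (\ref{even}) follows from Theorem~\ref{trace} and (\ref{artin}).

For the last assertion, note that $g\le(2g+7)^2/24$, and that for $i\ge2$ we have $6\mu_i=(3i+3)(2g+4-3i)\le(2g+7)^2/4$.
\end{proof}

In \cite{W2}, the passage from residues to averages over primes needs an extra non-vanishing hypothesis. Here it does not.

\begin{cor}
Assume the hypotheses of Theorem~\ref{MThm}, or those of Theorem~\ref{DThm}(a) with $j=1$. Then, for some $\delta>0$,
$$
\frac1X\sum_{\qp\le X}-\Av{2j-1}\frac{\log\qp}{\qp^{j-1}}=\rank A(K)+O\bigl(e^{-\delta\sqrt{\log X}}\bigr).
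$$
\end{cor}

\begin{proof}
Formula (\ref{point}) holds in both cases. Apply the Chebotarev density theorem with its classical error term \cite{LO}.
\end{proof}

\begin{remark}\label{sharp}
Three classical families with $G=\Sp_{2g}$ lie exactly on our bounds.

{\it Jacobians, with $v=\mu_2=3g-3$.} Let $U$ be a component of the moduli space of curves of genus $g\ge3$ with full level $3$ structure, and $A$ the universal Jacobian. Hain \cite{Ha}, using work of Johnson, showed that $H^1(U,V)=0$, and that $H^1(U,P^3)$ is a line spanned by the class of the Ceresa cycle. So $\rank A(K)=0$, while Theorem~\ref{trace} shows that the residue in (\ref{odd}) for $j=2$ equals $1$. Thus Theorem~\ref{MThm} fails for $j=2$ and $v=3g-3$.

{\it Cubic threefolds, with $g=5$ and $v=\mu_3=10$.} The Fano surface in the intermediate Jacobian gives a normal function whose primitive part is not torsion \cite{CNP}. Hence $H^1(U,P^5)\ne0$, and Corollary~\ref{vanish} is sharp in this case too.

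{\it Curves on a K3 surface, with $v=\mu_1=g$.} The hyperplane sections of a K3 surface of degree $2g-2$ in $\mathbb P^g$ have $g$ moduli (see \cite{Ba}). Their total space is a projective bundle over the surface. By \cite[Th\'eor\`eme 1.2]{HPW}, formula (\ref{odd}) with $j=1$ for their Jacobians is equivalent to the analytic form of Tate's Conjecture for the K3 surface. That conjecture is open in general.
\end{remark}

\end{document}
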